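# Nonperturbative Theory of Disorder in Non-Hermitian Topological Models of Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spectral winding and the skin effect are understood in disordered chains, where transfer matrices are available, but much less so in higher dimensions. We treat finite-range lattice models with any number of bands, in any dimension, with independent continuous on-site disorder of any strength. We prove that one convex function of an imaginary gauge field controls the thermodynamic limit. Its value at zero field gives the periodic density of states, and its gradient gives the winding numbers. On a connected lattice, its infimum gives the open-boundary density of states, whatever the shape of the sample. The finite-size error of the periodic spectral potential is at most of order $L^{-1/2}$, which is optimal. As the disorder tends to zero we obtain the conjectured amoeba formula, and above an explicit disorder strength all winding numbers vanish.

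---

***Introduction.*** Lattices with gain, loss or nonreciprocal hopping have complex spectra, which can wind around a reference energy [1,2]. In a clean chain this winding signals the skin effect, in which the open and periodic spectra differ [3]. It is also the response of the chain to a background gauge field [4]. Moustaj, Eek and Morais Smith [5] computed this response for disordered two-band chains within the self-consistent Born approximation. They found that disorder drives the winding to zero, and asked for an analytic treatment of its effect on the skin modes.

Exact results have mostly been confined to one dimension. Goldsheid and Khoruzhenko determined the limiting spectrum of the Hatano–Nelson ring [6]. Longhi solved a unidirectional chain [7], and Claes and Hughes introduced a real-space winding number [8]. The most general treatment is that of Sun and Hu [9], who expressed the winding number and both densities of states of a finite-range chain through Lyapunov exponents. They left higher dimensions open.

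In higher dimensions even the clean open-boundary spectrum is debated. Wang, Song and Wang proposed the amoeba formula, according to which its potential is the minimum of a Ronkin function [10]. Xiong, Xing and Hu found that clean spectra depend on the shape of the sample. For a class of models, they conjectured that weak perturbations restore the amoeba spectrum [11]. The Brown measure [12] has also been put forward as a bulk density of states [13]. Convergence to it is known when noise is added to all matrix elements [14], but such noise is not local.

In this Letter we determine the winding numbers and both densities of states for local disorder in every dimension. The method uses neither transfer matrices nor an expansion in the disorder, and it applies at energies inside the spectrum. To our knowledge, Theorems 1–3 and the resulting proof of the amoeba formula are new for $d\ge2$. Complete proofs are in the Supplemental Material (SM).

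***Effective Action of Multiband Models.*** Sites are labelled $x=(r,a)$, with cell $r\in\mathbb Z^d$ and orbital $a=1,\dots,m$. The Hamiltonian is

$$H_{(r,a),(r',a')}=(t_{r'-r})_{aa'}+\lambda V_{(r,a)}\,\delta_{rr'}\delta_{aa'},\qquad\lambda>0. \tag{1}$$

The $t_r$ are arbitrary complex matrices that vanish for $|r|_\infty>R$. The $V_x$ are independent and identically distributed, real or complex, with $|V_x|\le1$. Writing $\langle\cdot\rangle$ for the disorder average, we assume that for some $s\in(0,1)$

$$K=\sup_{z\in\mathbb C}\big\langle|V-z|^{-s}\big\rangle<\infty. \tag{2}$$

Any bounded density on an interval or a disc qualifies.

A *bond* is an ordered pair $x\ne y$ with $H_{xy}\neq0$. We always assume that every orbital can be reached from every other along bonds; otherwise determinants factorize into those of smaller models. We call the model *connected* if every site can be reached from every other.

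Place the model on a torus of side $L>4R$ and couple it to a constant complex gauge field,

$$t_r\to t_r\,e^{(h+i\Phi/L)\cdot r},\qquad h,\Phi\in\mathbb R^d.$$

Let $X=H(h,\Phi)-E$. The fermionic partition function of Refs. [4,5] is proportional to $\det X$. We define

$$f_L=\frac{\ln|\det X|}{L^d},\qquad \mathcal W_\mu=-\int_0^{2\pi}\frac{d\Phi_\mu}{2\pi i}\,\partial_{\Phi_\mu}\ln\det X\Big|_{h=0}. \tag{3}$$

In $\mathcal W_\mu$ the other fluxes are held fixed. If the determinant vanishes on the contour, we take the limit $h_\mu\to0^+$. The function $f_L$ is the logarithmic potential of the eigenvalues, so the density of states per cell is $\nabla_E^2f_L/2\pi$.

On the infinite lattice, with $\Phi=0$, we define

$$F(E,h)=\lim_{\omega\to0}\frac12\sum_a\Big\langle\big[\ln(X^\dagger X+\omega^2)\big]_{(0,a),(0,a)}\Big\rangle. \tag{4}$$

This is the logarithm of the Fuglede–Kadison determinant, and $\nabla_E^2F/2\pi$ is the Brown measure, normalized per cell [12]. It involves no boundary condition.

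Throughout, $|h|=\sum_\mu|h_\mu|$ and

$$\Lambda=1+|h|+|\ln\lambda|,\qquad\varepsilon_L=L^{-1/2}+\Lambda/L.$$

Positive constants $C,c$ depend only on $d,m,R,t_r,s,K$ and on upper bounds for $|E|$ and $\lambda$.

***Effect of Disorder.*** Our first result identifies the thermodynamic limit on the torus.

**Theorem 1.** *The function $F$ is finite, convex in $h$ and continuous in $E$. For all $E,h,\Phi$ and $0<\delta\le1$,*

$$|\langle f_L\rangle-F(E,h)|\le C\varepsilon_L,\qquad \mathbb P\big(|f_L-\langle f_L\rangle|>\delta\big)\le2e^{-c\delta^2L^d}. \tag{5}$$

*Almost surely, the periodic density of states converges weakly to $\rho_{\rm per}=\nabla_E^2F(E,0)/2\pi$.*

The difficulty is that the Green function $X^{-1}$ of a non-Hermitian lattice can be exponentially large. A few singular values could then change $\ln|\det X|$ by an extensive amount. We show that in the presence of disorder, a site-dependent imaginary gauge transformation makes the Green function polynomially bounded with high probability. On a torus, this transformation drops out when minors of $X$ are averaged over translations.

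The winding numbers are the slopes of $F$. We suppress the argument $E$ and write $e_\mu$ for the unit vectors.

**Theorem 2.** *Let $0<\sigma\le1$ and $C\varepsilon_L\le\delta\le1$, with $\varepsilon_L$ taken at $h=0$. With probability at least $1-6e^{-c\delta^2L^d}$,*

$$\frac{F(0)-F(\sigma e_\mu)-\delta}{\sigma}\le\frac{\mathcal W_\mu}{L^{d-1}}\le\frac{F(-\sigma e_\mu)-F(0)+\delta}{\sigma}. \tag{6}$$

*Consequently, whenever the derivative exists, almost surely*

$$\lim_{L\to\infty}\frac{\mathcal W_\mu}{L^{d-1}}=-\frac{\partial F}{\partial h_\mu}(E,0). \tag{7}$$

*For $d=1$, $F$ is piecewise linear in $h$ with integer slopes. If it has no kink in $(-\sigma,\sigma)$ and $C\varepsilon_L\le\sigma$, then $\mathcal W=-F'(0)$ with probability at least $1-6e^{-c\sigma^2L}$.*

We call the limit in Eq. (7) the winding density. No spectral or mobility gap is assumed.

***Open Boundaries.*** Let $\Omega_j$ be finite sets of cells of strictly increasing size, such that the fraction of cells adjacent to the complement tends to zero. Their shapes are otherwise arbitrary. Let $H_{\Omega_j}$ be the restriction of $H$ to $\Omega_j$.

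**Theorem 3.** *For a connected model and every $E$, almost surely*

$$\lim_{j\to\infty}\frac{\ln|\det(H_{\Omega_j}-E)|}{|\Omega_j|}=\inf_{h\in\mathbb R^d}F(E,h). \tag{8}$$

*Almost surely, the open-boundary density of states converges weakly to $\rho_{\rm open}=\nabla_E^2\inf_hF(E,h)/2\pi$.*

The shape dependence of the clean density of states [11] is therefore absent for every $\lambda>0$.

Theorems 1–3 give a bulk–boundary correspondence. Suppose $F(E,\cdot)$ is differentiable at $h=0$. By convexity, *the open and periodic potentials differ at $E$ if and only if some winding density is nonzero at $E$.* A difference at a single energy already implies $\rho_{\rm open}\ne\rho_{\rm per}$ (see SM). For a reciprocal model, $H^T=H$, the function $F$ is even in $h$, so the two densities coincide.

***Weak and Strong Disorder.*** The Ronkin function of the clean model is

$$\mathcal R(E,h)=\int\frac{d^dk}{(2\pi)^d}\ln|P(k)|,\qquad P(k)=\det\Big[\sum_rt_re^{(h+ik)\cdot r}-E\Big]. \tag{9}$$

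We also set

$$q=K\lambda^{-s}\max_a\sum_{(r,a')\neq(0,a)}|(t_r)_{aa'}|^s.$$

**Theorem 4.** *(a) Suppose that $E$ is not a flat-band energy, so that $P\not\equiv0$. Then $F(E,h)\to\mathcal R(E,h)$ as $\lambda\to0$. If moreover $\mathcal R(E,h)\to\infty$ as $|h|\to\infty$, then*

$$\lim_{\lambda\to0}\,\inf_hF(E,h)=\min_h\mathcal R(E,h). \tag{10}$$

*These hypotheses hold at all $E$ for every connected single-band model. For any connected model in which they hold at almost all $E$, $\rho_{\rm open}$ converges weakly to $\nabla_E^2\min_h\mathcal R/2\pi$ as $\lambda\to0$.*

*(b) If $q<1$, then for every $E$ we have $\inf_hF(E,h)=F(E,0)$ and*

$$\mathbb P(\mathcal W_\mu\neq0)\le\exp\Big[\frac{2mL^dq^{L/R}}{1-q}\Big]-1. \tag{11}$$

Part (a) proves the amoeba formula of Ref. [10] when the thermodynamic limit is taken before the disorder is removed. This establishes the mechanism conjectured in Ref. [11] at the level of the density of states.

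Slopes of convex functions converge wherever the limit is differentiable. A nonzero clean winding density therefore survives weak disorder by part (a), and is destroyed by strong disorder by part (b). Thus the change from topological to trivial found approximately in Ref. [5] occurs in every dimension.

***Non-Hermitian SSH Model.*** Take intracell hoppings $v\pm g$ and intercell hopping $w$, at the point $v=w=g=1$ simulated in Ref. [5]. Let $E=0$ and let $V$ be uniform on $[-1,1]$. As in the unidirectional chain [7], only one cycle of bonds wraps around the ring, and

$$\det X=\prod_{j=1}^L\big(\lambda^2V_{j,B}V_{j+1,A}-1\big)-2^Le^{-Lh-i\Phi}. \tag{12}$$

Thus $\mathcal W=1$ when the product has modulus below $2^L$, and $\mathcal W=0$ otherwise. Averaging over the flux and applying the law of large numbers gives

$$F(0,h)=\max\{\Gamma(\lambda^2),\ \ln2-h\},\qquad\Gamma(y)=\langle\ln|yVV'-1|\rangle,$$

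where $V,V'$ are independent. For $y\geq1$ (see SM),

$$\Gamma(y)=\ln y-2+\frac{\pi^2}{4y}-\sum_{k\ge1}\frac{y^{-2k}}{2k(2k-1)^2}. \tag{13}$$

The winding drops from 1 to 0 at the unique solution of $\Gamma(\lambda_c^2)=\ln2$, which is $\lambda_c\approx3.48$.

Let $\varsigma^2$ be the variance of $\ln|\lambda_c^2VV'-1|$. At $\lambda_c$ and $h=0$, the central limit theorem shows that the flux average of $\langle f_L\rangle-F$ is asymptotic to $\varsigma/\sqrt{2\pi L}$. Uncoupled copies of this chain have the same error, so the rate in Eq. (5) is optimal in every dimension.

***Comparison to the Born Approximation.*** The simulations of Ref. [5] use the same potential on both sites of a cell. Our general theorems do not cover that choice, but Eq. (12) remains valid. Each factor keeps its distribution, and only neighboring factors are dependent. The law of large numbers therefore gives the same threshold, which in the notation of Ref. [5] is $V_0\approx3.48$.

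In the Born approximation, the averaged winding of the topological phase departs from an integer at any disorder strength, with no dependence on size. Theorem 2 shows that for the chains (1), away from a transition, this departure is exponentially small in $L$. The rounding of the transition is a finite-size effect.

***Conclusions.*** A single convex function determines the winding densities and both densities of states of a disordered non-Hermitian lattice in any dimension. It generally has no closed form, but Eq. (5) approximates it by one finite determinant with a controlled error.

The proofs need an independent potential satisfying Eq. (2) on every orbital. They do not cover discrete disorder, or disorder constrained by particle–hole or Kramers symmetry. These cases remain open, as do the spatial profiles of individual eigenstates.

---

# Supplemental Material

We write $N$ for the number of sites, $G=X^{-1}$, and $X_{IJ}$ for the submatrix with rows $I$ and columns $J$. For a function $\varphi$ on sites, $\varphi(I)=\sum_{x\in I}\varphi_x$. Distances between cells are measured in the maximum norm.

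## Derivation of the disorder averages

Every minor of $X$ is affine in each $V_x$ separately. Part (a) below is a fractional-moment estimate of the kind introduced in Ref. [15].

**Lemma 1.** *Let $Y\not\equiv0$ be a polynomial that is affine in each of $V_1,\dots,V_n$. Then $\ln|Y|$ is integrable.*

*(a) If the coefficient of $V_1\cdots V_n$ is $y\ne0$, then $\langle|Y|^{-s}\rangle\le K^n|y|^{-s}$.*

*(b) For $|p|\le s/2$, $\ \big\langle e^{p(\ln|Y|-\langle\ln|Y|\rangle)}\big\rangle\le e^{Cnp^2}$, where $C$ depends only on $s$ and $K$.*

*Proof.* Write $Y=V_1Y_1+Y_0$. If $Y_1\not\equiv0$, the average of $|Y|^{-s}$ over $V_1$ is at most $K|Y_1|^{-s}$. Induction gives (a), and gives $\langle|Y|^{-s}\rangle<\infty$ in general. Since $Y$ is bounded, $\ln|Y|$ is integrable.

For (b), fix all variables except $V_j$. Up to an additive constant, $-\ln|Y|$ is then either zero or

$$\zeta=\ln\frac{1+|z|}{|V_j-z|}\ge0$$

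for some $z$. Treating $|z|\le2$ and $|z|>2$ separately gives $\langle e^{s\zeta}\rangle\le3^sK$. Taylor's formula then gives $\langle e^{p(\zeta-\langle\zeta\rangle)}\rangle\le e^{Cp^2}$ for $|p|\le s/2$, uniformly in $z$.

Now reveal the variables one at a time. Each martingale increment of $\ln|Y|$ is an average of such centered variables over the unrevealed potentials. By Jensen's inequality it obeys the same bound, conditionally on the revealed ones. Multiplying the $n$ bounds proves (b). ∎

Part (b) and Markov's inequality give the second bound in Eq. (5), and its analogue for open samples. By Jensen's inequality, (b) and this tail bound also hold for flux averages of $\ln|\det X|$.

For any set of sites $A$, Jacobi's identity reads $\det G_{AA}=\det X_{A^cA^c}/\det X$. The reciprocal of this ratio is a polynomial in the potentials on $A$, with top coefficient $\lambda^{|A|}$. Part (a) gives

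$$\big\langle|\det G_{AA}|^s\big\rangle\le(K\lambda^{-s})^{|A|}. \tag{S1}$$

By Jensen's inequality,

$$\langle\ln|\det X|\rangle\ge\langle\ln|\det X_{A^cA^c}|\rangle-|A|\,s^{-1}\ln(K\lambda^{-s}). \tag{S2}$$

Taking $A$ to be all sites gives a lower bound on $\langle f_L\rangle$ that is independent of $h$ and $L$.

## Construction of the imaginary gauge

The next lemma controls all minors, including the nonprincipal ones. Its deterministic step is a simple variant of Rump's relation between cycle products and the distance to singularity [16].

**Lemma 2.** *Let $X=T+\lambda\,\mathrm{diag}(V)$, where $T$ is any nonrandom $N\times N$ matrix. There is a nonrandom $\varphi\in\mathbb R^N$ such that, whenever $|I|=|J|$,*

$$\langle\ln|\det X_{IJ}|\rangle+\varphi(I)-\varphi(J)\le\langle\ln|\det X|\rangle+C\big(\ln2N+|\ln\lambda|\big)(N-|I|). \tag{S3}$$

*The constant depends only on $s$ and $K$.*

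*Proof.* Let $\eta$ be the smallest norm of a complex diagonal matrix $\Delta$ for which $X-\Delta$ is singular. We have

$$\det(1-\Delta G)=\sum_A(-1)^{|A|}\det\Delta_{AA}\det G_{AA}.$$

Hence $\eta\le\lambda\tau$ implies $\sum_{A\ne\emptyset}(\lambda\tau)^{s|A|}|\det G_{AA}|^s\ge1$. By Eq. (S1),

$$\mathbb P(\eta\le\lambda\tau)\le\min\{1,(1+K\tau^s)^N-1\}\le2NK\tau^s.$$

Integrating this tail gives

$$\langle\ln(1/\eta)\rangle\le C\ln2N+|\ln\lambda|. \tag{S4}$$

Now fix a realization with $X$ invertible. Let $\kappa$ be the largest geometric mean $|G_{x_1x_2}\cdots G_{x_kx_1}|^{1/k}$ over cycles of distinct sites, with $k=1$ allowed. Let $\mathcal C$ be a cycle attaining it. Since $\det G\neq0$, we have $\kappa>0$.

Give the step $x\to y$ the weight $\ln(|G_{xy}|/\kappa)$. Let $\psi_x$ be the largest total weight of a walk starting at $x$, including the empty walk. It is finite because no cycle has positive weight, and it satisfies $\psi_x\ge\ln(|G_{xy}|/\kappa)+\psi_y$. The matrix

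$$M_{xy}=e^{-\psi_x}G_{xy}e^{\psi_y}$$

therefore has $|M_{xy}|\le\kappa$. Equality holds along $\mathcal C$, because the product around a cycle is unchanged.

Let $z$ be a vector of independent uniform phases on $\mathcal C$, equal to zero elsewhere. For $x\in\mathcal C$, condition on all phases except that of the successor of $x$. Then $(Mz)_x$ is uniform on a circle of radius $\kappa$. The probability that $|(Mz)_x|<\kappa/N$ is thus at most $\arcsin(1/N)/\pi\le1/(2N)$. By a union bound, some $z$ has $|(Mz)_x|\ge\kappa/N$ for all $x\in\mathcal C$.

Set $\Delta_{xx}=z_x/(Mz)_x$ on $\mathcal C$ and zero elsewhere. Then $\Delta Mz=z$, so $\det(1-\Delta G)=\det(1-\Delta M)=0$. It follows that $\eta\le N/\kappa$, and

$$\|M\|\le N\kappa\le N^2/\eta.$$

Jacobi's identity for $M^{-1}=e^{-\psi}Xe^{\psi}$ now gives

$$|\det X_{IJ}|\,e^{-\psi(I)+\psi(J)}=|\det X|\,|\det M_{J^cI^c}|\le|\det X|\,(N^2/\eta)^{N-|I|}. \tag{S5}$$

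The variables $\psi_x$ are integrable. Indeed, $0\le\psi_x\le N\ln(\|G\|/\kappa)$, while $\|G\|\le\|X\|^{N-1}/|\det X|$. Also $N\kappa\ge\|M\|\ge1/\|X\|$, because $M$ and $G$ have the same eigenvalues. Taking logarithms in Eq. (S5), averaging and using Eq. (S4) proves the lemma with $\varphi=-\langle\psi\rangle$. ∎

From now on let $\beta=\Lambda+\ln L$.

**Lemma 3.** *On a torus or an open cube of side $L$, the gauge of Lemma 2 satisfies*

$$\sum_{\text{bonds }(x,y)}\max(\varphi_x-\varphi_y,0)\le C\beta L^d. \tag{S6}$$

*Proof.* Consider all translates of one bond. Divide them into at most $(4R+1)^d$ classes, so that within a class the starting cells are more than $2R$ apart.

In one class, keep the bonds with $\varphi_x>\varphi_y$. Let $I$ be their starting sites and $J$ their end sites. Then $X_{IJ}$ is diagonal, with nonrandom entries of modulus at least $e^{-C\Lambda}$. Also $|\det X|\le\|X\|^N\le e^{C\Lambda N}$. Equation (S3) gives $\varphi(I)-\varphi(J)\le C\beta L^d$. Summing over the classes and the types of bond proves the claim. ∎

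On the torus, let $\bar\varphi_a$ be the mean of $\varphi$ over the sites of orbital $a$. Equation (S6) gives $\bar\varphi_a-\bar\varphi_{a'}\le C\beta$ whenever a bond leads from $a$ to $a'$. Since all orbitals can be reached from one another, $|\bar\varphi_a-\bar\varphi_{a'}|\le C\beta$ for all $a,a'$.

Average Eq. (S3) over simultaneous translations of $I$ and $J$. The first term is invariant. The average of $\varphi(I)-\varphi(J)=\varphi(J^c)-\varphi(I^c)$ has modulus at most $C\beta(N-|I|)$. On the torus, therefore,

$$\langle\ln|\det X_{IJ}|\rangle\le\langle\ln|\det X|\rangle+C\beta(N-|I|). \tag{S7}$$

## Derivation of the periodic limit (Theorem 1)

*Boxes.* Tile the lattice with cubes of side $\ell>4R$. The tile $\{0,\dots,\ell-1\}^d$ contains the *box* $Q=\{0,\dots,\ell-R-1\}^d$ and the *core* $\{R,\dots,\ell-2R-1\}^d$. No bond joins different boxes, and every bond touching a core lies inside its box.

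Call a pair $(I,J)$ of sets of sites in $Q$ *admissible* if $|I|=|J|$ and both sets contain the core. There are at most $e^{C\ell^{d-1}}$ such pairs. Define

$$U_\ell(h)=\ell^{-d}\max_{\text{admissible}}\big\langle\ln|\det(X_Q)_{IJ}|\big\rangle.$$

This does not depend on $\Phi$, which can be gauged away in a box. The norm bound on $X$ and Eq. (S2) give $|U_\ell|\le C\Lambda$.

We can exchange the maximum and the average at small cost. Use $\max_i\xi_i\le p^{-1}\ln\sum_ie^{p\xi_i}$, Jensen's inequality and Lemma 1(b), with $p=s\ell^{-1/2}/2$. Omitting minors that vanish identically, we obtain

$$\Big\langle\max_{\text{admissible}}\ln|\det(X_Q)_{IJ}|\Big\rangle\le\ell^dU_\ell+\frac{C\ell^{d-1}}{p}+C\ell^dp\le\ell^d\big(U_\ell+C\ell^{-1/2}\big). \tag{S8}$$

*Upper bound.* Suppose a torus or an open sample contains $n$ tiles, and let $S$ be the set of sites outside their cores. Write $X=X_0+B$, where $X_0$ is the direct sum of the $n$ box matrices, extended by zero. Then $B$ is supported on $S\times S$, and $\|B\|\le e^{C\Lambda}$. In the expansion

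$$\det X=\sum_{|I|=|J|}\pm\det(X_0)_{IJ}\,\det B_{I^cJ^c},$$

only terms with $I^c,J^c\subset S$ contribute, and there are at most $4^{|S|}$ of them. In each, $\det(X_0)_{IJ}$ is zero or, up to sign, a product of one admissible minor per box. Equation (S8) gives

$$\langle\ln|\det X|\rangle\le n\ell^d\big(U_\ell+C\ell^{-1/2}\big)+C\Lambda|S|. \tag{S9}$$

*Lower bound.* On the torus, place a pair attaining $U_\ell$ in every box, and let $I,J$ be the unions. The matrix $X_{IJ}$ is block diagonal, so Eq. (S7) gives

$$\langle\ln|\det X|\rangle\ge n\ell^dU_\ell-C\beta|S|. \tag{S10}$$

*Convergence.* Take $n=\lfloor L/\ell\rfloor^d$. If $L=\ell$ or $\ell^2\le L\le\ell^4$, then $|S|\le CL^d/\ell$ and $\beta\le\Lambda+4\ln\ell$. In both cases Eqs. (S9) and (S10) give

$$|\langle f_L\rangle-U_\ell|\le C\varepsilon_\ell.$$

Combining the two cases yields $|U_L-U_\ell|\le C\varepsilon_\ell$ for $\ell^2\le L\le\ell^4$. Iterating along $\ell,\ell^2,\ell^4,\dots$ extends this to all $L\ge\ell^2$, since the errors decrease at least geometrically. Thus $U_\ell$ converges to a finite limit $F_*$, with

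$$|U_\ell-F_*|\le C\varepsilon_\ell,\qquad|\langle f_L\rangle-F_*|\le C\varepsilon_L. \tag{S11}$$

*Identification of the limit.* Let $F_\omega$ be the expression in Eq. (4) at fixed $0<\omega\le1$. Approximating the logarithm uniformly by polynomials and using the finite range, we find

$$2F_\omega=\lim_{L\to\infty}L^{-d}\big\langle\ln\det(X^\dagger X+\omega^2)\big\rangle\ge2F_*.$$

For the reverse inequality, apply the expansion that led to Eq. (S9) to

$$\mathcal X=\begin{pmatrix}\omega&X\\-X^\dagger&\omega\end{pmatrix},\qquad\det\mathcal X=\det(X^\dagger X+\omega^2).$$

Call a minor of $\mathcal X_Q$ admissible if its rows and columns contain both copies of the core. Then

$$2F_\omega\le\ell^{-d}\Big\langle\max_{\text{admissible}}\ln|\det(\mathcal X_Q)_{IJ}|\Big\rangle+C\Lambda/\ell.$$

As $\omega\to0$ at fixed $\ell$, the modulus of each such minor tends to zero or to a product of the moduli of two admissible minors of $X_Q$. The minors are uniformly bounded, so Fatou's lemma and Eq. (S8) give $F\le U_\ell+C\varepsilon_\ell$. Letting $\ell\to\infty$ shows that $F=F_*$, which proves Eq. (5).

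*Convexity and continuity.* Every cycle of bonds on the torus has total displacement in $L\mathbb Z^d$. Hence $\det X$ is a Laurent polynomial in the variables $e^{Lh_\mu+i\Phi_\mu}$. The average of $\ln|\det X|$ over all fluxes is its Ronkin function, which is convex in $h$ [17]. By Eq. (5), $F$ is convex.

At each $E$, the function $f_L$ is almost surely continuous. Its second moment is locally bounded in $E$ by Lemma 1(b) and Eq. (S2), so $\langle f_L\rangle$ is continuous. The convergence in Eq. (5) is locally uniform in $E$, so $F$ is continuous too.

*Density of states.* This step is standard [18]. The Borel–Cantelli lemma and Fubini's theorem show that, almost surely, $f_L\to F$ for almost every $E$. The $f_L$ are logarithmic potentials of measures of mass $m$ in a fixed disc, so they are bounded in $L^2_{\rm loc}$. They therefore converge in $L^1_{\rm loc}$. Taking Laplacians gives weak convergence of the measures, and the potential of the limiting measure equals $F$ almost everywhere. ∎

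## Derivation of the winding numbers (Theorem 2)

Let $\tilde f(\sigma)$ be the average of $f_L$ over $\Phi_\mu$ at $h=\sigma e_\mu$. Apply Jensen's formula to $\det X$ as a Laurent polynomial in $e^{L\sigma+i\Phi_\mu}$. It shows that $\tilde f$ is convex and piecewise linear, with right derivative $-\mathcal W_\mu/L^{d-1}$ at zero. Therefore

$$\frac{\tilde f(0)-\tilde f(\sigma)}{\sigma}\le\frac{\mathcal W_\mu}{L^{d-1}}\le\frac{\tilde f(-\sigma)-\tilde f(0)}{\sigma}.$$

By Eq. (5) for flux averages, $|\tilde f-F|\le\delta/2$ at all three points with probability at least $1-6e^{-c\delta^2L^d}$. This proves Eq. (6). Taking $\delta=\sigma^2$, applying the Borel–Cantelli lemma and letting $\sigma\to0$ along a sequence proves Eq. (7).

For $d=1$, the slopes of $\tilde f$ are integers of modulus at most $mR$. Almost surely $\tilde f\to F$ at all rational points, and hence everywhere by convexity. The slopes then converge wherever $F'$ exists, so $F'$ takes finitely many integer values. Finally, if $F$ is linear on $[-\sigma,\sigma]$, Eq. (6) with $\delta=\sigma/2$ gives $|\mathcal W+F'(0)|\le1/2$. Both terms are integers, so $\mathcal W=-F'(0)$. ∎

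## Derivation of the open-boundary limit (Theorem 3)

By Lemma 1(b), the Borel–Cantelli lemma and the argument above for the density of states, it suffices to prove Eq. (8) for the disorder average.

*Upper bound.* In an open sample, $h$ is a similarity transformation and does not change the determinant. Apply Eq. (S9) at any fixed $h$, and let first $j\to\infty$ and then $\ell\to\infty$. The upper limit is at most $F(h)$, and hence at most $\inf_hF$. This infimum is finite by Eq. (S2).

*Lower bound for cubes.* Take an open cube of large side $L$ at zero field, with $\varphi$ from Lemma 2. Here $\beta=1+|\ln\lambda|+\ln L$. We first show that a smoothed version of $\varphi$ is almost linear. Let

$$D(r)=\max_{a,a',\,|r'-r|_\infty\le1}|\varphi(r,a)-\varphi(r',a')|.$$

Since the model is connected, each of these pairs of sites is joined in both directions by paths of bonds. We choose the paths to be translates of a fixed finite family, so each bond is used a bounded number of times. Equation (S6) then gives

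$${\sum_r}'D(r)\le C\beta L^d, \tag{S12}$$

where the sum omits a boundary layer of fixed thickness.

Set $\ell=\lfloor L^{1/3}\rfloor$. Let $\theta(u)$ be zero for cells $u$ within distance $\ell^2$ of the complement of the cube, and one beyond distance $2\ell^2$. In between, let it be linear in the distance. Then

$$Z=\sum_u\theta(u)=L^d[1-O(1/\ell)],\qquad|\theta(u-r)-\theta(u)|\le1/\ell\quad(r\in Q).$$

Define

$$\chi(r,a)=\frac1Z\sum_u\theta(u)\,\varphi(r+u,a),\qquad h^*_\mu=\chi(0,1)-\chi(e_\mu,1).$$

Equation (S12) gives $|h^*|\le C\beta$ and $|\chi(r,a)-\chi(r,1)|\le C\beta$ for $r\in Q$. Moreover,

$$\chi(r,1)-\chi(r+e_\mu,1)-h_\mu^*=\frac1Z\sum_u[\theta(u-r)-\theta(u)]\,[\varphi(u,1)-\varphi(u+e_\mu,1)]$$

has modulus at most $C\beta/\ell$. Summing along a lattice path of at most $d\ell$ steps gives

$$|\chi(r,a)-\chi(0,1)+h^*\cdot r|\le C\beta\qquad(r\in Q). \tag{S13}$$

The field $h^*$ is nonrandom. Let $(I,J)$ attain $U_\ell(h^*)$. Switching on $h^*$ multiplies this minor by $\exp(-\sum_Ih^*\cdot r+\sum_Jh^*\cdot r)$. The sets $I,J$ have equal size and differ in at most $C\ell^{d-1}$ sites. Equation (S13) therefore implies, for the minor at zero field,

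$$\langle\ln|\det(X_Q)_{IJ}|\rangle+\chi(I)-\chi(J)\ge\ell^dU_\ell(h^*)-C\beta\ell^{d-1}. \tag{S14}$$

Choose an offset $o\in\{0,\dots,\ell-1\}^d$ and a level $\tau\in(0,1)$. Place the pair $(I+u,J+u)$ at every $u\in o+\ell\mathbb Z^d$ with $\theta(u)>\tau$. These boxes lie in the cube and no bond joins them, so the combined minor factorizes.

Apply Eq. (S3) to the combined minor, and average uniformly over $o$ and $\tau$. Each position $u$ receives the weight $\theta(u)/\ell^d$. The left side of Eq. (S3) thus becomes $Z/\ell^d$ times the left side of Eq. (S14). The mean number of omitted rows is

$$mL^d-Z|I|/\ell^d\le CL^d/\ell.$$

We obtain

$$\langle\ln|\det X|\rangle\ge Z\,U_\ell(h^*)-C\beta L^d/\ell.$$

The error in Eq. (S11) depends on the field only through $\Lambda$, and $|h^*|\le C\beta$. Hence

$$U_\ell(h^*)\ge\inf_hF-C(\ell^{-1/2}+\beta/\ell).$$

Since $\beta/\ell\to0$, the lower limit of $L^{-d}\langle\ln|\det X|\rangle$ is at least $\inf_hF$.

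*General shapes.* Pack $\Omega_j$ with cubes of fixed side $L$ on a grid of spacing $L+R$, and let $A$ be the set of remaining sites. Then $\limsup_j|A|/|\Omega_j|\le C/L$, and $X_{A^cA^c}$ is a direct sum of open cubes. Apply Eq. (S2), and let first $j\to\infty$ and then $L\to\infty$. This gives the lower bound for $\Omega_j$. ∎

The function $\inf_hF$ is upper semicontinuous in $E$, and $F(E,0)$ is continuous. The set where $\inf_hF<F(E,0)$ is therefore open. If it is nonempty, the potentials of $\rho_{\rm open}$ and $\rho_{\rm per}$ differ on a set of positive area, so the measures differ, as stated in the main text.

## Limits of weak and strong disorder (Theorem 4)

*(a)* Fix $E$ and $h$; constants in this part may depend on both. We use the standard sublevel estimate for a nonzero trigonometric polynomial: the set $\{k:|P(k)|<\tau\}$ has measure at most $C\tau^\alpha$ for some $\alpha>0$. In particular, $\ln|P|$ is square integrable. The smallest singular value of the Bloch matrix in Eq. (9) is at least $c|P(k)|$.

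Choose $L=\lceil(\ln\lambda)^2\rceil$, so that $\varepsilon_L\to0$ as $\lambda\to0$. Let $f_L^0(\Phi)$ be the clean potential, which is the mean of $\ln|P|$ over the momenta $(2\pi n+\Phi)/L$. Its flux average is exactly $\mathcal R$. Its mean square over the flux is bounded uniformly in $L$.

Call $\Phi$ good if all singular values of the clean matrix are at least $\sqrt\lambda$. The fraction of bad fluxes is at most $CL^d\lambda^{\alpha/2}$, which tends to zero. By the Cauchy–Schwarz inequality, the average of $f_L^0$ over the good fluxes tends to $\mathcal R$.

Disorder moves each singular value by at most $\lambda$. For good $\Phi$ this gives $|f_L-f_L^0|\le C\sqrt\lambda$, and Eq. (5) then gives $|F-f_L^0|\le C(\sqrt\lambda+\varepsilon_L)$. Hence $F\to\mathcal R$.

By convexity the convergence is locally uniform in $h$. If $\mathcal R\to\infty$, choose a ball on whose boundary $\mathcal R>\mathcal R(0)+1$. For small $\lambda$, convexity forces $F$ to attain its infimum inside this ball, and Eq. (10) follows. The densities converge by the same $L^2_{\rm loc}$ argument as before.

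In a connected single-band model, the hopping vectors do not lie in a closed half-space through the origin. The origin is therefore interior to their convex hull. For every vertex $r$ of this hull, $\mathcal R(E,h)\ge\ln|t_r|+h\cdot r$ [17]. Thus $\mathcal R\to\infty$ as $|h|\to\infty$.

*(b)* Expand $\det X$ over permutations and decompose each into cycles. Let $t_\gamma$ be the signed weight of a cycle $\gamma$ at $h=\Phi=0$. The gauge field multiplies it by a factor $z_\gamma$ with $|z_\gamma|\le e^{R|h||\gamma|}$. This factor equals one unless $\gamma$ wraps around the torus, which requires $|\gamma|\ge L/R$.

Writing $z_\gamma=1+(z_\gamma-1)$ and resumming gives

$$\frac{\det X(h,\Phi)}{\det X(0,0)}-1=\sum_{\mathcal G}\det G_{AA}\prod_{\gamma\in\mathcal G}(z_\gamma-1)\,t_\gamma.$$

Here $\mathcal G$ runs over nonempty families of disjoint wrapping cycles, $A$ is the set of their sites, and $G$ is taken at zero field.

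Let $\Xi$ be the supremum over $\Phi$ of the modulus of this expression, and suppose that $q_h=qe^{sR|h|}<1$. Use Eq. (S1), drop the disjointness constraint, and bound the sum over cycles by a sum over walks. This gives

$$\langle\Xi^s\rangle\le\exp\Big[2N\sum_{k\ge L/R}q_h^k\Big]-1.$$

At $h=0$ there is no winding when $\Xi<1$, so Markov's inequality proves Eq. (11). Whenever $q_h<1$, we have $\Xi\to0$ in probability, and so $F(h)=F(0)$. A convex function that is constant near the origin has its minimum there. ∎

## Calculations for the non-Hermitian SSH model

Let $\Gamma_1(t)=\langle\ln|tV-1|\rangle=\frac12\int_0^1\ln|1-t^2u^2|\,du$. Integration gives

$$\Gamma_1(t)=-\sum_{k\ge1}\frac{t^{2k}}{2k(2k+1)}\quad(0\le t\le1),$$

$$\Gamma_1(t)=\ln t-1+\sum_{k\ge1}\frac{t^{-2k}}{2k(2k-1)}\quad(t\ge1).$$

Averaging over $V'$ gives $\Gamma(y)=y^{-1}\int_0^y\Gamma_1(t)\,dt$. We integrate term by term and use

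$$\sum_{k\ge1}\frac1{2k(2k+1)^2}=2-\ln2-\frac{\pi^2}8,\qquad\sum_{k\ge1}\frac1{2k(2k-1)^2}=\frac{\pi^2}8-\ln2.$$

The result is Eq. (13).

For $y\le5$, Jensen's inequality gives $\Gamma(y)\le\frac12\ln(1+y^2/9)<\ln2$. For $y>\pi^2/4$, Eq. (13) is strictly increasing and unbounded. The equation $\Gamma(y)=\ln2$ therefore has exactly one solution. Equation (13) gives $\Gamma(12)\approx0.6870$ and $\Gamma(12.1)\approx0.6937$, so $y_c\approx12.09$ and $\lambda_c=\sqrt{y_c}\approx3.48$.
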